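\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\lcis}{\mathsf{LCIS}}
\newcommand{\obj}{\mathtt{Obj}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\av}{\mathsf{AVG}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\pos}{\mathtt{pos}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Fair Rank Aggregation under the Ulam Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair rank aggregation seeks a consensus ranking that is close to the voters' rankings and gives each group of candidates its required share of the top positions. Under the Ulam metric, the best published approximation factor is barely below $3$, even for a constant number of groups.

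We show that the right factor for block fairness is $5/4$. Any smaller constant factor is NP-hard to achieve, already for two voters and two groups with equal shares. Conversely, for any number of voters and any fixed number of groups, we give a deterministic $(5/4+\eps)$-approximation in quasi-polynomial time. We also give a deterministic $(3/2+\eps)$-approximation in polynomial time. Both algorithms meet the fairness constraints exactly, and both handle arbitrary constraints on the group counts of the prefixes.
\end{abstract}

\section{Introduction}

When a committee merges its members' rankings of applicants, it often has to respect quotas for protected groups. Wei et al.~\cite{WISR22} and Chakraborty, Das, Khan and Subramanian~\cite{CDKS22} modeled this task as \emph{fair rank aggregation}: given $n$ rankings of $d$ candidates, find a fair ranking whose total distance to them is smallest. We use the fairness notions of~\cite{CDKS22}.

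\begin{definition}[Fair Ranking]\label{def:fair}
Let the candidates be partitioned into groups $G_1,\dots,G_g$, and let $\alpha_j,\beta_j\in[0,1]$ for $j\in[g]$. A prefix of length $p$ is \emph{fair} if, for each $j$, it contains between $\lfloor\alpha_jp\rfloor$ and $\lceil\beta_jp\rceil$ members of $G_j$. Given $k$, a ranking is
\begin{itemize}
\item \emph{top-$k$ fair} if its prefix of length $k$ is fair;
\item \emph{block fair} if every prefix whose length is at least $k$ and divisible by $b$ is fair, where the block size $b$ is given and all $b\alpha_j,b\beta_j$ are integers;
\item \emph{strictly fair} if every prefix of length at least $k$ is fair.
\end{itemize}
\end{definition}

In any metric, one gets a $3$-approximation by moving each input to a closest fair ranking and keeping the best result~\cite{WISR22,CDKS22}. The central question is how far below $3$ one can go. For the Kendall tau distance, Chakraborty, Das, Dey and Yan~\cite{CDDY25} obtained $2+\eps$ under top-$k$ fairness and $2.881$ under block fairness. They asked for better guarantees, in particular under the stricter notions.

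We study this question for the \emph{Ulam distance}, the number of candidates that must be moved to turn one ranking into another. Here the best published guarantee is $3-\delta$ for a constant $\delta\le 2^{-30}$, and it needs a constant number of groups~\cite{CDKS22,CDDY25}.

\subsection{Our contribution}

We give matching lower and upper bounds for block fairness. The lower bound holds in the smallest nontrivial case.

\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate block-fair rank aggregation under the Ulam metric within $5/4-\eps$. This holds for two voters, two groups, and $\alpha_1=\alpha_2=\beta_1=\beta_2=1/2$.
\end{theorem}

This hardness is caused entirely by fairness: without constraints, up to three voters can be aggregated exactly in polynomial time~\cite{CDK21}. Our second theorem shows that more voters, more groups and more elaborate quotas do not raise the factor.

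\begin{theorem}\label{thm:main}
Fix $\eps>0$ and the number of groups. Under top-$k$, block or strict fairness, fair rank aggregation under the Ulam metric has
\begin{enumerate}
\item a deterministic $(5/4+\eps)$-approximation in time $n^{O(1)}d^{O(\log d)}$, and
\item a deterministic $(3/2+\eps)$-approximation in time $(nd)^{O(1)}$.
\end{enumerate}
\end{theorem}

So, unless NP has quasi-polynomial-time algorithms, $5/4$ is the exact threshold for quasi-polynomial-time block-fair aggregation with at most $g$ groups, for every fixed $g\ge2$. For polynomial time we only place the threshold between $5/4$ and $3/2$. The constants in the exponents depend on $\eps$ and are very large.

The algorithms apply to every fairness notion that a small automaton can check from the sequence of groups (Section~\ref{sec:prelims}). Section~\ref{sec:hard} proves the lower bound by storing a label in the offset of the block boundaries. Section~\ref{sec:few} gives the algorithms for a constant number of voters. Section~\ref{sec:many} reduces to that case without changing the set of fair rankings.

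\subsection{Other related works}

Without fairness, the factor $2$ for the Ulam median was broken in~\cite{CDK21}. Later work~\cite{CDK23,JKY25,CDN26} reached $1.968$, and four voters are NP-hard to aggregate within $35/34-\eps$~\cite{ACC26}. Fair aggregation under the Spearman footrule is studied in~\cite{CMSY26,CLY26}. Arbitrary prefix quotas appear in~\cite{CSV18,CLY26}.

We use several known ideas. The covering gadget in our reduction is Feige's~\cite{Feige98}. For a constant number of voters and no constraints, \cite{CDK21} obtain factor $3/2$ by allowing repeated symbols in a dynamic program and then removing them. Tracking group counts in such a program is from~\cite{CDKS22}. Our linear program and its top-down rounding follow~\cite{GKR00,CP05,GKL19,BLR25}.

Uniform sampling for medians in $\ell_1$ is studied in~\cite{CK25}. Our reduction of the number of voters draws on the splitting and gridding of boxes in~\cite{SS17}, the interval criterion for sortedness in~\cite{EKKRV00}, energy increments~\cite{FK99}, random shifts~\cite{Arora98}, and the link between product distributions and VC dimension~\cite{KNR99}.

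\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.} We write $[d]=\{1,\dots,d\}$, and $\Sd$ for the set of rankings of $[d]$. A \emph{sequence} never repeats a symbol, so we may identify a subsequence with its set of symbols. The length of a longest common subsequence (LCS) of $x$ and $y$ is $\lcs(x,y)$. For a finite set $I$, $\E_{v\in I}$ denotes the uniform average.

\paragraph{Distance metric and objective.} The Ulam distance is $\U(\sigma,\pi)=d-\lcs(\sigma,\pi)$. For a multiset $S$ of rankings, put
\[
\obj(S,\sigma)=\sum_{\pi\in S}\U(\sigma,\pi),\qquad \av(S,\sigma)=\obj(S,\sigma)/|S|.
\]
We assume that a fair ranking exists, and let $\opt(S)$ be the least objective value of one.

\paragraph{Fairness graphs.} A \emph{fairness graph} $H$ has layers $0,\dots,d$, with a single source in layer $0$ and a single sink in layer $d$. Each arc goes from one layer to the next and is labeled by a group. Every source--sink path has exactly $|G_j|$ arcs labeled $j$. A ranking is fair for $H$ if some such path spells its sequence of groups.

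Any constraints on the group counts of prefixes give a fairness graph, whose nodes are the permitted count vectors. Its size is $|H|=d^{O(g)}$. This covers Definition~\ref{def:fair}.

\paragraph{Choice trees.} A \emph{choice tree} is an ordered rooted tree made of AND nodes, OR nodes and leaves. An AND node may be childless, and is then not counted as a leaf. A \emph{selection} picks one child of each OR node. Starting from the root, visit all children of AND nodes and the picked child of OR nodes. The visited leaves, from left to right, form the \emph{output} of the selection.

\section{Hardness for Two Voters and Two Groups}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We reduce from Label Cover.

\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:lc}
For every $\delta>0$ there is an $L$ for which the following is NP-hard. Given a bipartite graph $(X\cup Y,E)$ and maps $f_e:\mathbb Z_L\to\mathbb Z_L$ for $e\in E$, distinguish between two cases:
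\begin{itemize}
\item[] (YES) some labeling $\ell:X\cup Y\to\mathbb Z_L$ has $f_e(\ell(x))=\ell(y)$ for every edge $e=xy$;
\item[] (NO) every labeling satisfies this for at most $\delta|E|$ edges.
\end{itemize}
\end{theorem}

\paragraph{Description of the reduction.} Fix $\delta\in(0,1)$ and such an instance, without isolated vertices. Set
\[
N_0=2^L|E|,\quad W=40\lceil N_0/\delta\rceil,\quad h=LW,\quad R=\lceil4h(|X|+|Y|+1)/\delta\rceil,\quad N=RN_0 .
\]
The groups are called red and blue, and $k=b=2h$. A ranking is thus fair exactly when each successive block of $2h$ positions has $h$ candidates of each color. The candidates are of two kinds, items and anchors.

\emph{Items.} There are $N$ items $(t,e,Z)$, where $t\in[R]$, $e=xy\in E$ and $Z\subseteq\mathbb Z_L$. All items are red. Each has a \emph{left slot}, belonging to $x$, and a \emph{right slot}, belonging to $y$. A label $\ell$ \emph{opens} the left slot if $f_e(\ell)\in Z$, and opens the right slot if $\ell\notin Z$.

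The slots with a given vertex and a given $t$ form a \emph{stretch}. A stretch has at most $N_0$ slots, and every label opens exactly half of them. List the slots vertex by vertex, and within a vertex stretch by stretch, with $X$ before $Y$. Between $X$ and $Y$ insert $N$ dummy slots, which no label opens. Number the slots $0,\dots,3N-1$.

\emph{Anchors.} Start with a sequence of $24Nh$ blue anchors. For $\rho\in\mathbb Z$ let
\[
\gamma_\rho=\rho W+\tfrac W2\big(\lfloor\rho/L\rfloor\bmod 2\big).
\]
For $\rho=1,\dots,24NL$, insert a \emph{run} of red anchors right after blue anchor number $\gamma_\rho$. Slot $s$ is \emph{attached} to run $(8s+4)L$. This run sits at $(8s+4)h$, the middle of the \emph{range} $(8sh,\,8(s+1)h]$ of the slot.

Let $\Delta(\rho)$ count the slots that are attached to runs $1,\dots,\rho$ and are opened by the label $\rho\bmod L$. Run $\rho$ has $W-\Delta(\rho)+\Delta(\rho-1)$ anchors. This number is positive: completed stretches contribute equally for all labels, so $|\Delta(\rho)-\Delta(\rho-1)|\le N_0$. By telescoping, runs $\rho+1,\dots,\rho+jL$ contain exactly
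\begin{equation}\label{eq:deficit}
jh-\#\{\text{slots attached to these runs that $\rho\bmod L$ opens}\}
\end{equation}
anchors. In total there are $24Nh-N$ red anchors, so the two groups have equal size.

\emph{Voters.} Both voters rank the anchors in the order just built. The ranking $\pi_1$ puts each item at the end of the run of its left slot, and $\pi_2$ puts it at the end of the run of its right slot. Let $S=\{\pi_1,\pi_2\}$. The construction takes polynomial time.

\paragraph{Analysis of the reduction.}

\begin{lemma}\label{lem:yes}
In the YES case, $\opt(S)\le(1+\delta)N$.
\end{lemma}
\begin{proof}
Take a satisfying labeling. It opens exactly one slot of each item. Treat the dummy slots as one more vertex, with any label.

Consider a vertex with label $\ell\in\{0,\dots,L-1\}$ whose slots have total range $(ph,qh]$. Cut the anchor sequence after the blue anchors numbered $jh+\ell W+3W/4$, for $p\le j<q$. Between cuts $j$ and $j+1$ lie $h$ blue anchors and the runs $jL+\ell+1,\dots,(j+1)L+\ell$. Insert the items into their open slots. By~\eqref{eq:deficit}, each of these pieces now has $h$ candidates of each color. The pieces contain all slots of the vertex, and all but $h$ of the blue anchors in its range.

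Let $\sigma$ list the pieces of all vertices in order, and then the remaining $2h(|X|+|Y|+1)$ anchors in alternating colors. Then $\sigma$ is fair. The anchors in the pieces are matched with both voters, and each item is matched with one. Hence $\obj(S,\sigma)\le N+4h(|X|+|Y|+1)\le(1+\delta)N$.
\end{proof}

\begin{lemma}\label{lem:no}
In the NO case, $\opt(S)\ge(5/4-2\delta)N$.
\end{lemma}
\begin{proof}
Let $\sigma$ be fair. We may assume $\obj(S,\sigma)\le2N$. Fix an LCS $K_i$ of $\sigma$ and $\pi_i$. Call an anchor \emph{good} if it lies in $K_1\cap K_2$, and let $B$ be the set of other anchors. Then $|B|\le2N$, so some anchor in the range of the dummy slots is good. Every item precedes that anchor in $\pi_1$ and follows it in $\pi_2$, so no item lies in $K_1\cap K_2$. An item of $K_1$ is \emph{kept} at its left slot, and an item of $K_2$ is kept at its right slot. Thus
\begin{equation}\label{eq:kept}
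\obj(S,\sigma)\ge|B|+2N-\#\{\text{kept items}\}.
\end{equation}

\emph{Most stretches move rigidly.} For an anchor or kept item $a$, let $\pos(a)$ count the blue candidates up to and including $a$ in an input. For an item, use the input that keeps it. Let $\pos'(a)$ be the same count in $\sigma$. An anchor belongs to a stretch if its $\pos$ lies in the range of a slot of that stretch.

The \emph{damage} $\tau$ of a stretch is the number of its anchors in $B$, plus the number of members of $B$ that $\sigma$ places between two of its good anchors. Good anchors keep their order in $\sigma$, so the total damage is at most $2|B|\le4N$. Call a stretch \emph{intact} if $\tau<W/10$. The other stretches have at most $40NN_0/W\le\delta N$ slots in total.

Fix an intact stretch, and let $\lambda$ be the value of $\pos'-\pos$ at one of its good anchors. At its other good anchors, $\pos'-\pos$ is within $\tau$ of $\lambda$. An item kept in the stretch lies between two good blue anchors whose $\pos$ is within $\tau+1$ of its own. So every good anchor and kept item $a$ of the stretch satisfies
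\begin{equation}\label{eq:rigid}
|\pos'(a)-\pos(a)-\lambda|\le2\tau+1<W/4 .
\end{equation}

\emph{An intact stretch has a label.} The set $\Gamma=\{\gamma_\rho:\rho\in\mathbb Z\}$ has period $2h$. Moreover $\Gamma$ and $\Gamma+h$ are disjoint subsets of $\frac W2\mathbb Z$. Hence some $\varphi\in\{-\lambda,\,h-\lambda\}$ has distance at least $W/4$ from $\Gamma$. Choose $\rho$ with $\gamma_\rho<\varphi<\gamma_{\rho+1}$, and give the stretch the label $\rho\bmod L$. Shifting $\varphi$ by a multiple of $2h$ changes neither this label nor the distance from $\Gamma$.

Suppose an item is kept at a slot of the stretch that this label does not open. Shift $\varphi$ so that the run of the slot lies in $(\varphi,\varphi+2h)$. This interval is inside the range of the slot, so it holds no other slot. By~\eqref{eq:deficit} it holds exactly $2h$ red anchors.

Write $\varphi+\lambda=jh$. If these $2h$ anchors were all good, then by~\eqref{eq:rigid} they and the item would have $\pos'$ strictly between $jh$ and $(j+2)h$. Since $\sigma$ is fair, all of them would lie in its blocks $j+1$ and $j+2$. These blocks have room for only $2h$ red candidates. So the range of the slot contains a member of $B$. The ranges are disjoint, so at most $|B|$ items are kept at unopened slots of intact stretches.

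\emph{Counting.} Label the remaining stretches arbitrarily. For each $t$, the labels of the stretches form a labeling of $X\cup Y$. If it violates the edge $e$, then exactly $3/4$ of the items $(t,e,Z)$ have an open slot. So at most $(3/4+\delta)N$ items have an open slot, and at most $(3/4+2\delta)N+|B|$ items are kept. Now apply~\eqref{eq:kept}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemmas~\ref{lem:yes} and~\ref{lem:no} give a gap of $(5/4-2\delta)/(1+\delta)$, which tends to $5/4$ as $\delta\to0$.
\end{proof}

\section{Fair Aggregation of Few Rankings}\label{sec:few}

In this section the input is $S=\{\pi_1,\dots,\pi_m\}$, where we think of $m$ as a constant.

\begin{theorem}\label{thm:few}
Given $m$ rankings and a fairness graph $H$, one can deterministically find a $3/2$-approximate fair aggregate in time $(d^m|H|)^{O(1)}$, and a $5/4$-approximate one in time $(d^m|H|)^{O(\log d)}$.
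\end{theorem}

We keep the fairness constraint exact, and relax the requirement that each candidate be ranked once.

A \emph{state} is a pair $(v,t)$, where $v$ is a node of $H$ and $t\in\{0,\dots,d\}^m$. A \emph{step} from $(v,t)$ to $(v',t')$, where $t'\ge t$, consists of an arc $vv'$ and a candidate $a$ from the group labeling that arc. Voter $i$ \emph{supports} the step if the rank of $a$ in $\pi_i$ lies in $(t_i,t'_i]$. The \emph{weight} of the step is the fraction of voters who support it.

A \emph{walk} is a list of $d$ consecutive steps from $(\text{source},0,\dots,0)$ to $(\text{sink},d,\dots,d)$. In a walk, steps with the same candidate have disjoint sets of supporters, so their weights sum to at most $1$. The value $\val$ of a walk is the sum, over the candidates it uses, of the weight of their heaviest step.

\begin{lemma}\label{lem:walk}
Any walk can be converted in polynomial time into a fair ranking $\sigma$ with $\av(S,\sigma)\le d-\val$. Moreover, some walk uses each candidate exactly once and has total weight at least $d-\opt(S)/m$.
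\end{lemma}
\begin{proof}
Keep one heaviest step of each candidate that occurs. The walk has $|G_j|$ steps in group $j$, so the other steps of that group can be filled with its missing candidates. The sequence of groups is unchanged, so the resulting ranking is fair. The kept steps supported by voter $i$ form a common subsequence with $\pi_i$. This proves the first claim.

For the second, take an optimal fair ranking $\sigma^*$ and an LCS $K_i$ of $\sigma^*$ and $\pi_i$. Follow $\sigma^*$ and its path in $H$. Let $t_i$ be the rank in $\pi_i$ of the latest member of $K_i$, with $t_i=0$ before the first one and $t_i=d$ at the end. Voter $i$ supports every step whose candidate lies in $K_i$.
\end{proof}

\paragraph{Description of the algorithms.} The first algorithm gives a step of weight $w$ the score $\max\{0,(3w-1)/2\}$. It finds a walk of largest total score by dynamic programming.

The second algorithm builds a choice tree whose outputs are the walks. An OR node is labeled by two states $s,s'$ that can be joined by steps. The root has the initial and final states. If $s$ and $s'$ are in consecutive layers, the children are leaves, one for each step from $s$ to $s'$. Otherwise there is an AND child for each state $u$ in the middle layer through which $s$ can reach $s'$. This AND node has two OR children, labeled $(s,u)$ and $(u,s')$.

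Let $w_e$ be the weight of leaf $e$, and let $\Lambda(v,a)$ be the set of leaves with candidate $a$ in the subtree of $v$. Maximize $\sum_e w_ez_e$ over $z\ge0$ subject to
\begin{align*}
&z_{\rm root}=1,\\
&z_u=z_v&&\text{for each child $u$ of an AND node $v$},\\
&\textstyle\sum_{u\text{ child of }v}z_u=z_v&&\text{for each OR node $v$},\\
&\textstyle\sum_{e\in\Lambda(v,a)}z_e\le z_v&&\text{for each node $v$ and candidate $a$}.
\end{align*}
Then, independently at each OR node $v$ with $z_v>0$, pick child $u$ with probability $z_u/z_v$. Both algorithms finish by applying Lemma~\ref{lem:walk} to their walk.

\paragraph{Running time.} There are at most $|H|(d+1)^m$ states, and the tree has depth $O(\log d)$. This gives the bounds in Theorem~\ref{thm:few}.

\paragraph{Approximation guarantee.}

\begin{lemma}\label{lem:round}
The rounded walk satisfies $d-\E[\val]\le\frac54\big(d-\sum_ew_ez_e\big)$.
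\end{lemma}
\begin{proof}
Fix a candidate $a$. For a node $v$ with $z_v>0$, run the rounding from $v$ and look at the output leaves with candidate $a$. Let $x_v$ be their expected number, $\ell_v$ their expected total weight, and $M_v$ their largest weight ($0$ if there are none). Leaf $e$ is output with probability $z_e/z_v$, so $x_v\le1$. Let $W_v$ be the largest total weight of such leaves in any output of the subtree of $v$. We prove by induction that
\begin{equation}\label{eq:inv}
\ell_v-\E M_v\le\tfrac14(x_vW_v-\ell_v).
\end{equation}

At a leaf both sides vanish. At an OR node, average the inequalities of the children $u$ and use $W_u\le W_v$.

At an AND node with children $1$ and $2$, the quantities $x$, $\ell$ and $W$ are additive, while $M_v=M_1+M_2-\min(M_1,M_2)$. Compared with the sum of the two children's inequalities, the left side gains $\E\min(M_1,M_2)$ and the right side gains $(x_1W_2+x_2W_1)/4$. By independence, and since $x_1+x_2\le1$,
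\[
\E\min(M_1,M_2)\le x_1x_2\min(W_1,W_2)\le\frac{x_1+x_2}{4}\min(W_1,W_2)\le\frac{x_1W_2+x_2W_1}{4}.
\]
This proves~\eqref{eq:inv}. At the root $x_vW_v\le1$, so $1-\E M_v\le\frac54(1-\ell_v)$. Sum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Consider the first algorithm. A step of weight $w$ scores at least $1-\frac32(1-w)$, so the walk of Lemma~\ref{lem:walk} scores at least $d-\frac32\opt(S)/m$. In any walk, at most two steps of a candidate have positive score. A single such step scores at most its weight. Two such steps score $\frac32(w_1+w_2)-1\le\frac12(w_1+w_2)\le\max(w_1,w_2)$ together. So $\val$ is at least the total score, and the factor $3/2$ follows.

For the second algorithm, the walk of Lemma~\ref{lem:walk} gives an integral feasible solution. Lemma~\ref{lem:round} then gives the factor $5/4$ in expectation. For each candidate and each $j\in[m]$, the probability $\Pr[M_v<j/m]$ can be computed bottom-up, also after some choices have been fixed. So the method of conditional expectations removes the randomness.
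\end{proof}

\section{Reducing the Number of Voters}\label{sec:many}

In this section we prove the following statement, which holds for an arbitrary set of fair rankings.

\begin{theorem}\label{thm:sample}
For every $\eps\in(0,1)$ there is an $m$ with the following property. For every $d$, every multiset $S$ of rankings, and every nonempty set of fair rankings, there is a multiset $S'$ of $m$ members of $S$ such that, for $1\le c\le2$, each $c$-approximate fair aggregate of $S'$ is a $(c+\eps)$-approximate fair aggregate of $S$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Theorem~\ref{thm:few} on all $n^m$ choices of $S'$, and return the result that is best for $S$.
\end{proof}

The proof of Theorem~\ref{thm:sample} shows that Ulam distances are, on average, close to a function with boundedly many row and column types. A function $X\times Y\to[0,1]$ is an \emph{$M$-step function} if $X$ and $Y$ each have a partition into at most $M$ classes such that the function is constant on every product of classes.

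\begin{definition}[Tame Class]
Consider a class of functions $f:X\times Y\to[0,1]$, where the finite sets $X,Y$ may depend on $f$. The class is \emph{tame} if for every $\eta>0$ there is an $M$ such that the following holds. For every $f$ in the class and all distributions $\mu$ on $X$ and $\nu$ on $Y$, some $M$-step function $\tilde f$ has $\E_{\mu\times\nu}|f-\tilde f|\le\eta$.
\end{definition}

\begin{lemma}\label{lem:uc}
For a tame class and $\eta>0$ there is an $m$ such that, for every $f$ in the class and every $\nu$, independent samples $y_1,\dots,y_m\sim\nu$ satisfy
\[
\E\max_x\Big|\frac1m\sum_{i}f(x,y_i)-\E_{y\sim\nu}f(x,y)\Big|\le\eta .
\]
\end{lemma}
\begin{proof}
Let $M$ be the bound for error $\lambda=\eta/16$. Take any distribution $\nu'$ and any rows of $f$ that are pairwise more than $4\lambda$ apart in $L^1(\nu')$. Let $\mu$ be uniform on these rows. At least half of them are within $2\lambda$ of their rows in $\tilde f$, and no two of those share a class. So there are at most $2M$ such rows. Hence the rows of $f$ have a $4\lambda$-net of size $2M$ in $L^1(\nu')$.

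By symmetrization, the expectation in the lemma is at most $2\,\E\max_x|\frac1m\sum_i\xi_if(x,y_i)|$, with independent random signs $\xi_i$. By Massart's lemma, the expected maximum over any $T$ fixed rows is at most $\sqrt{2\ln(2T)/m}$. (See~\cite[Chapter~26]{SB14} for both facts.) Using the net for the empirical distribution gives the bound $8\lambda+2\sqrt{2\ln(4M)/m}$.
\end{proof}

\subsection{Decomposing alignments}

Consider $s$ sequences. An \emph{occurrence} is a position in one of them. A \emph{column} is a nonempty set of occurrences of one symbol. An \emph{alignment} is a list of disjoint columns that meets the positions of each sequence in increasing order. A \emph{box} is a set of occurrences consisting of one interval, possibly empty, from each sequence. A \emph{prefix} of a box consists of an initial part of each of its intervals.

\begin{lemma}\label{lem:tree}
For every $s$ and $\eta\in(0,1)$ there is a $C$ such that any $s$ sequences of total length $N$ have a choice tree, whose leaves are columns, with the following properties.
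\begin{enumerate}
\item[(a)] Every output is an alignment.
\item[(b)] From any alignment one can delete at most $\eta N$ columns so that the rest, in some order, is an output.
\item[(c)] Each OR node has at most $C$ children, and has a box that contains all leaves below it. Each occurrence lies in at most $C$ of these boxes and in at most $C$ leaves.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{link} joins two occurrences of the same symbol. Two links between the same pair of sequences \emph{cross} if the two sequences order them differently.

Put $R=\lceil2s^2/\eta\rceil$. For each pair of sequences, repeatedly extract a set of more than $N/R$ pairwise noncrossing links, as long as possible. Call the extracted links \emph{live}. Fewer than $R$ sets are extracted per pair. In an alignment, the links inside columns do not cross, so at most $N/R$ of them per pair are not live. After deleting at most $\eta N/2$ columns, we may thus assume that all links inside columns are live.

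The \emph{width} $\omega(Q)$ of a box $Q$ is the sum, over pairs of sequences, of the largest number of pairwise crossing live links inside $Q$. It is at most $s^2R$. Set
\[
\gamma=\frac{\eta}{6(s^2R+1)},\qquad J=\lceil4s/\gamma^2\rceil .
\]
By induction on width, we build for each box $Q$ a tree that loses at most $3\gamma(\omega(Q)+1)|Q|$ columns of any such alignment inside $Q$. For the full box this is at most $\eta N/2$.

\emph{Splitting into pieces.} Start with $Q'=Q$. Repeatedly remove from $Q'$ a smallest nonempty prefix $B$ that is joined to $Q'\setminus B$ by at most $\gamma|B|$ live links. The choice $B=Q'$ always qualifies. The root is an AND node with one OR child for each piece $B$. At most $\gamma|Q|$ columns meet more than one piece, and we delete them.

\emph{The children of a piece.} Let $q=|B|$. If $q<8sJ/\gamma$, the children list all alignments inside $B$, and nothing more is lost.

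Otherwise let $h=\lfloor\gamma q/(4sJ)\rfloor$. A \emph{grid prefix} of $B$ has length divisible by $h$ in every sequence. There are at most $(8sJ/\gamma+1)^s$ grid prefixes. For grid prefixes $B_0\subseteq B_1$, call the box $P=B_1\setminus B_0$ \emph{eligible} if
\[
|B_0|\ge\gamma q\qquad\text{and}\qquad 0<|P|\le\gamma^2q/s .
\]
For each strictly increasing chain of grid prefixes, create an AND child. Its children are the trees of the eligible differences of consecutive prefixes in the chain.

An eligible box has smaller width than $Q$. Indeed, by the minimality of $B$, more than $\gamma^2q$ live links join $B_0$ to $Q'\setminus B_0$. At most $(s-1)|P|<\gamma^2q$ of them end in $P$. So some live link of $Q$ lies before $P$ in one sequence and after $P$ in another. It crosses every link of $P$ between these two sequences, which gives $\omega(P)<\omega(Q)$.

\emph{The loss in a piece.} Given an alignment inside $B$, list the occurrences of $B$ in an order that respects every sequence and keeps each column contiguous. Take the prefixes of this list of sizes $\lfloor jq/J\rfloor$, for $0\le j\le J$, and round each down to a grid prefix. Each rounding removes at most $s(h-1)$ occurrences.

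Delete the columns that are split by an unrounded prefix or that contain a removed occurrence. There are at most $Jsh\le\gamma q/4$ of them. Every other column lies in one difference of consecutive rounded prefixes. Each difference has size at most $q/J+sh\le\gamma^2q/(2s)$. So the ineligible differences have total size at most $\gamma q+\gamma^2q/2$, and we delete their columns too.

We have lost at most $2\gamma q$ columns in $B$, and so at most $3\gamma|Q|$ at this level. The recursion is on disjoint boxes of smaller width, and loses at most $3\gamma\,\omega(Q)|Q|$. This proves~(b).

The children of an AND node occupy disjoint boxes, in increasing order, which gives~(a). The depth and the number of children of an OR node are bounded in terms of $s$ and $\eta$. Together with this disjointness, that gives~(c).
\end{proof}

\subsection{Common subsequences are tame}

Fix distributions $\mu,\nu$ and a power of two $N$. A \emph{dyadic interval} is obtained from $[N]$ by repeated halving. Consider a family $(f_u)_{u\in[N]}$ of functions $X\times Y\to[0,1]$. It has \emph{modulus} $M(\cdot)$ if for each $\eta$ there are $M(\eta)$-step functions $\tilde f_u$ with
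\[
\E_{u\in[N]}\,\E_{\mu\times\nu}|f_u-\tilde f_u|\le\eta .
\]
The partitions may depend on $u$.

\begin{lemma}\label{lem:closure}
If $(f_u)$ and $(f'_u)$ have modulus $M(\cdot)$, then each of the following families has a modulus that depends only on $M(\cdot)$.
\begin{enumerate}
\item[(a)] $\max(f_u,f'_u)$.
\item[(b)] The family equal to $f_u(x,y)$ if $p_u(x)\ge q_u(y)$, and to $f'_u(x,y)$ otherwise. Here $p_u,q_u$ are arbitrary real functions.
\item[(c)] $\E_{v\in P_x(u)}f_v(x,y)$. Here each $x$ has a partition $P_x$ of $[N]$ into dyadic intervals, and $P_x(u)$ is the part containing $u$. The same holds for partitions that depend on $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take common refinements of the partitions. For (b) it then suffices to approximate the indicator of $p_u(x)\ge q_u(y)$. Its rows are indicators of nested sets. Group them by their $\nu$-measure up to $\eta$, and replace each row by a representative of its group. Finally, classify $y$ by the values of the representatives.

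For (c), averaging over a partition does not increase the mean error. So assume that each $f_v$ is an $M$-step function. Let $e_{v,1},\dots,e_{v,M}\in L^2(\nu)$ be the indicators of its column classes. For a subspace $F$ of $L^2(\nu)$ with orthogonal projection $\Pi_F$, put
\[
\Phi_v(F)=\sum_j\|\Pi_Fe_{v,j}\|^2\le\sum_j\|e_{v,j}\|^2=1 .
\]
Write $f_{I,x}=\E_{v\in I}f_v(x,\cdot)$. We build a subspace $F_I$ for each dyadic interval $I$, from the top down. Start with the space of the parent, or with $\{0\}$ at the top. While some $f_{I,x}$ is at distance more than $\eta$ from the current space, adjoin it.

Each such step adds a unit vector $z$, orthogonal to the current space, with $\langle z,f_{I,x}\rangle>\eta$. By Cauchy--Schwarz,
\[
\eta^2<\E_{v\in I}\langle z,f_v(x,\cdot)\rangle^2\le M\,\E_{v\in I}\sum_j\langle z,e_{v,j}\rangle^2 .
\]
So the step adds one dimension for every $v\in I$, and raises $\Phi_v$ by more than $\eta^2/M$ on average over $I$. Therefore $\E_u\dim F_{\{u\}}\le M/\eta^2$. All but an $\eta$ fraction of the $u$ have $\dim F_{\{u\}}\le M/\eta^3$.

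For such a $u$, every row $f_{P_x(u),x}$ is within $\eta$ of the unit ball of $F_{\{u\}}$. Split this ball into boundedly many sets of diameter $\eta$, and classify the rows by their projections. Rows in one class are within $3\eta$ of each other. Replace each row by a representative of its class, rounded down to multiples of $\eta$, and classify $y$ by these rounded values. The mean error over all $u$ is at most $5\eta$.
\end{proof}

For sequences $x,y$ with symbols in $[N]$, let $\lcis(x,y)$ be the length of a longest common \emph{increasing} subsequence.

\begin{lemma}\label{lem:lcis}
The functions $\lcis/N$, for $N\ge1$, form a tame class.
\end{lemma}
\begin{proof}
Fix $\mu,\nu,\eta$. For each sequence $x$, apply Lemma~\ref{lem:tree} to the pair $(1,\dots,N)$ and $x$. A selection defines the set $K$ of symbols whose two-element column is output. This set is an increasing subsequence of $x$. Conversely, every increasing subsequence becomes such a set after at most $2\eta N$ deletions. So $\lcis(x,y)$ is within $4\eta N$ of the largest $|K\cap K'|$, over selections for $x$ and for $y$.

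For an OR node $o$, let $I_o\subseteq[N]$ be the side of its box in the first sequence. Whether $u\in K$ depends only on the choices at nodes with $u\in I_o$. Also $\sum_o|I_o|\le CN$. We ignore nodes with empty $I_o$.

\emph{Making the intervals dyadic.} Let $N'$ be the power of two in $[2N,4N)$. Shift $[N]$ inside $[N']$ by a uniform offset in $\{0,\dots,N'/2-1\}$, the same for all sequences. For each $o$, take the least power of two that is at least $C|I_o|/\eta$, capped at $N'$. With probability at least $1-\eta$, the shifted $I_o$ lies in a dyadic interval $\hat I_o$ of this length. If it does not, discard $o$ and all symbols of $I_o$.

We have $\sum_o|\hat I_o|\le2C^2N/\eta$. Discard also the symbols that lie in more than $D=\lceil2C^2/\eta^2\rceil$ of the intervals $\hat I_o$. For each sequence, at most $2\eta N$ symbols are discarded in expectation. Fix an offset for which $x\sim\mu$ and $y\sim\nu$ together discard at most $4\eta N$ symbols on average.

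Sort the remaining nodes of $x$ by decreasing $|\hat I_o|$. The \emph{level} of $o$ is one plus the number of earlier nodes whose dyadic interval contains $\hat I_o$. Intervals of the same level are disjoint, and each interval of level $i+1$ lies in one of level $i$. For $i\le D$, complete level $i$ with singletons to a partition $P_x^i$ of $[N']$. Let $P_x^{D+1}$ consist of singletons.

Give each part of $P_x^1,\dots,P_x^D$ a variable in $[C]$. It encodes the choice at the corresponding node, if there is one. The event ``$u$ lies in $K$ and is not discarded'' is a Boolean function $\phi_{x,u}$ of the $D$ variables whose parts contain $u$. Let $F(x,y)$ be the maximum of $\E_{u\in[N']}\phi_{x,u}\phi_{y,u}$ over all variables of $x$ and $y$. Then
\[
\E_{\mu\times\nu}\,|\lcis-N'F|\le8\eta N .
\]

\emph{Computing $F$ with boundedly many operations.} For $0\le i,j\le D$, let $I^{i,j}(u)$ be the larger of $P_x^{i+1}(u)$ and $P_y^{j+1}(u)$. These intervals partition $[N']$. Take $p\in[C]^i$ and $q\in[C]^j$. In every $\phi_{x,v}$ fix the first $i$ arguments to $p$, and in every $\phi_{y,v}$ fix the first $j$ arguments to $q$. Let $V_u^{p,q}(x,y)$ be the maximum of $\E_{v\in I^{i,j}(u)}\phi_{x,v}\phi_{y,v}$ over the remaining variables.

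For $i=j=D$ this is the $2$-step function $\phi_{x,u}(p)\phi_{y,u}(q)$. If $i<D$ and $|P_x^{i+1}(u)|\ge|P_y^{j+1}(u)|$, then
\[
V_u^{p,q}=\max_{z\in[C]}\ \E_{v\in P_x^{i+1}(u)}V_v^{pz,\,q}.
\]
Indeed, once the variable $z$ of this part is fixed, the intervals $I^{i+1,j}(v)$ inside it share no free variable. In the remaining cases $j<D$, and the symmetric formula holds.

By Lemma~\ref{lem:closure} and downward induction on $i+j$, each family $V^{p,q}$ has a modulus depending only on $C$ and $D$. Finally $F=\E_uV_u^{\emptyset,\emptyset}$. Part~(c) of that lemma, with the trivial partition, puts $F$ within $\eta$ of a step function whose size depends only on $\eta$.
\end{proof}

We now remove the word ``increasing''. The leaves of one choice tree will supply an order that suits most pairs of sequences.

\begin{lemma}\label{lem:lcs}
The functions $\lcs/N$, on sequences of length at most $N$ over any finite alphabet, form a tame class.
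\end{lemma}
\begin{proof}
Fix $\mu,\nu,\eta$, and an LCS $K_{xy}$ for each pair $x,y$. For a sequence $\rho$ formed from symbols of $x$, put $f_x(\rho,y)=\lcs(\rho,K_{xy})$. If the symbols of $x$ are renamed by their positions, this equals $\lcis(\rho,K_{xy})$. So Lemmas~\ref{lem:uc} and~\ref{lem:lcis} give an $s=s(\eta)$ such that, for each $x$ and independent $y_1,\dots,y_s\sim\nu$, the quantity
\[
\Delta_x=\max_\rho\Big|\frac1s\sum_if_x(\rho,y_i)-\E_yf_x(\rho,y)\Big|
\]
has expectation at most $\eta N$. Fix $y_1,\dots,y_s$ with $\E_x\Delta_x\le\eta N$. Apply Lemma~\ref{lem:tree} to them with error $\eta/s$. The tree has at most $CsN$ leaves, which we number from left to right.

Each $x$ defines an alignment of $y_1,\dots,y_s$. The column of a symbol $a$, if nonempty, consists of its occurrences in those $y_i$ with $a\in K_{xy_i}$. Delete at most $\eta N$ columns to obtain an output of the tree. Let $\rho_x$ list the surviving symbols in the order of this output. The output is an alignment, so $f_x(\rho_x,y_i)\ge|K_{xy_i}|-\eta N$ for every $i$. Since $f_x(x,y)=|K_{xy}|=\lcs(x,y)$, we get
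\[
\E_yf_x(\rho_x,y)\ge\E_y\lcs(x,y)-\eta N-2\Delta_x .
\]

Form $\hat x$ from $x$ by replacing each surviving symbol with the number of its output leaf and dropping the other symbols. Form $\hat y$ from $y$ by replacing each symbol with the decreasing list of the numbers of all leaves that carry it. Note that $\hat y$ does not depend on $x$. We have
\[
f_x(\rho_x,y)\le\lcis(\hat x,\hat y)\le\lcs(x,y).
\]
The first inequality holds because leaf numbers increase along $\rho_x$. The second holds because distinct entries of $\hat x$ stand for distinct symbols. Hence $\E|\lcs(x,y)-\lcis(\hat x,\hat y)|\le3\eta N$. Apply Lemma~\ref{lem:lcis} to $\hat x,\hat y$ with error $\eta/(Cs)$.
\end{proof}

\subsection{From additive to relative error}

The optimum may be much smaller than $d$ per voter. We therefore need an error proportional to the distances involved.

\begin{lemma}\label{lem:ball}
For $\sigma_0\in\Sd$ and $r>0$, restrict $\U/(2r)$ to pairs of rankings within distance $r$ of $\sigma_0$. These functions form a tame class.
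\end{lemma}
\begin{proof}
Let $\sigma\sim\mu$ and $\pi\sim\nu$ be independent. Fix an LCS $C_\sigma$ of $\sigma$ and $\sigma_0$, and let $D_\sigma$ be its complement, so $|D_\sigma|\le r$. Let $Z_\sigma$ be the union of all intervals of $\sigma$ or of $\sigma_0$ in which at least a quarter of the candidates lie in $D_\sigma$. A minimal cover by intervals covers each point at most twice, so $|Z_\sigma|\le16r$. Candidates outside $Z_\sigma$ are \emph{$\sigma$-safe}. They lie in $C_\sigma$. We use the same notation for $\pi$.

\emph{A candidate $w$ that is safe for both rankings lies in every LCS $K$ of $\sigma$ and $\pi$.} Put $C=C_\sigma\cap C_\pi$, and let $I\ni w$ be an interval of $\sigma$. Then $|I\cap C_\sigma|>\frac34|I|$. The interval of $\sigma_0$ spanned by $I\cap C_\sigma$ has length less than $\frac43|I\cap C_\sigma|$, so it has fewer than $\frac13|I\cap C_\sigma|$ members of $D_\pi$. Hence $|I\cap C|>|I|/2$. If $w\notin K$, take $I$ maximal without members of $K\cap C$. Replacing $K\cap I$ by $C\cap I$ gives a longer common subsequence, a contradiction.

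\emph{Shorter sequences.} Let $p_a=\Pr[a\in Z_\sigma]+\Pr[a\in Z_\pi]$. Then $\sum_ap_a\le32r$, and so $\sum_{j\ge0}2^{-j}|\{a:p_a>2^{-j}\}|\le64r$. Put $q=\lceil1/\eta\rceil$. For some $j\in[q,2q)$, the threshold $\theta=2^{-j}\le\eta$ and the set $V=\{a:p_a>\theta\}$ satisfy
\[
\theta|V|\le64\eta r,\qquad |V|\le32\cdot4^q\,r .
\]
Call the members of $A=[d]\setminus V$ \emph{pivots}. We treat the two ends of a ranking as extra pivots, always safe and always matched, and do not count them.

The \emph{$\sigma$-gap} of $a\in V$ is the pair $(w,w')$ of nearest $\sigma$-safe pivots before and after $a$ in $\sigma$. Let $\sigma'$ list, in the order of $\sigma$, those triples $(a,w,w')$ for which $w,w'$ are consecutive pivots in $\sigma_0$. Define $\pi'$ likewise, and put
\[
\Lambda=|A|-|A\cap D_\sigma|-|A\cap D_\pi|+\lcs(\sigma',\pi').
\]
The pivots in $C$, together with the candidates of a common subsequence of $\sigma'$ and $\pi'$, form a common subsequence of $\sigma$ and $\pi$. So $\Lambda\le|K|$. We show that the two are close on average.

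\emph{Candidates of $V$.} Let $a\in V$ have $\sigma$-gap $(w,w')$ and $\pi$-gap $(v,v')$. Let $w^+$ be the pivot after $w$ in $\sigma_0$. By independence, except with probability $5\theta$, the pivots $w,w',w^+$ are $\pi$-safe and $v,v'$ are $\sigma$-safe. In that case $w,w',v,v'\in K$. If also $a\in K$, then the two gaps coincide and $w^+=w'$, so $(a,w,w')$ occurs in both $\sigma'$ and $\pi'$. Therefore
\begin{equation}\label{eq:V}
\E|K\cap V|\le\E\,\lcs(\sigma',\pi')+5\theta|V| .
\end{equation}

\emph{Pivots.} Let $T$ consist of those $a\in K\cap A\cap Z_\sigma$ for which $a$ and the two nearest $\sigma$-safe pivots around $a$ in $\sigma_0$ are all $\pi$-safe. These two pivots lie in $K$, so $a$ is between them in $\sigma$ as well. Also $T\subseteq K\cap C_\pi$ has the same order in $\sigma$ and $\sigma_0$. Let $T'$ consist of those $a\in C_\sigma\cap V$ whose two neighboring pivots in $\sigma_0$ are $\sigma$-safe.

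The sets $T$ and $T'$ occupy different gaps between $\sigma$-safe pivots. So $(A\setminus Z_\sigma)\cup T\cup T'$ is a common subsequence of $\sigma$ and $\sigma_0$. It is no longer than $C_\sigma$, which gives
\[
|T|\le|C_\sigma\cap A\cap Z_\sigma|+|(C_\sigma\cap V)\setminus T'| .
\]
The last term has expectation at most $2\theta|V|$. In expectation, $T$ misses at most $3\theta\cdot16r$ members of $K\cap A\cap Z_\sigma$. Hence
\[
\E|(A\cap Z_\sigma)\setminus K|\ge\E|A\cap D_\sigma|-2\theta|V|-48\theta r .
\]
The same holds for $\pi$, and $\E|A\cap Z_\sigma\cap Z_\pi|\le16\theta r$. With~\eqref{eq:V}, this yields
\[
\E\big[|K|-\Lambda\big]\le9\theta|V|+112\theta r\le688\eta r .
\]

It remains to approximate $\Lambda$. Round $|A\cap D_\sigma|$ and $|A\cap D_\pi|$, both at most $r$, to multiples of $\eta r$. The sequences $\sigma',\pi'$ have length at most $32\cdot4^qr$. So Lemma~\ref{lem:lcs} approximates $\lcs(\sigma',\pi')$ with mean error $\eta r$, using a number of classes that depends only on $\eta$. Since $\U=d-|K|$, rescaling and truncating to $[0,1]$ gives the required step function.
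\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $\sigma^*$ be an optimal fair ranking for $S$, and let $r=\av(S,\sigma^*)$. If $r=0$, any $S'$ works. Otherwise put $\delta=\eps/2$ and $\lambda=\delta^2/13$. Draw $S'$ as $m$ independent uniform samples from $S$.

For $\sigma$ within distance $6r$ of $\sigma^*$, let $\Delta_\sigma(\pi)=\U(\sigma,\pi)-\U(\sigma^*,\pi)$, so $|\Delta_\sigma|\le6r$. Let
\[
\Xi=\max_\sigma\big|\E_{\pi\in S'}\Delta_\sigma(\pi)-\E_{\pi\in S}\Delta_\sigma(\pi)\big| ,
\]
with the maximum over these $\sigma$. At most a $\lambda/6$ fraction of $S$ is farther than $6r/\lambda$ from $\sigma^*$. Replacing these inputs by $\sigma^*$ changes $\E\,\Xi$ by at most $2\cdot12r\cdot\lambda/6=4\lambda r$. After the replacement, Lemmas~\ref{lem:uc} and~\ref{lem:ball}, with radius $6r/\lambda$, give $\E\,\Xi\le2\lambda r$ for some $m$ that depends only on $\eps$. So $\E\,\Xi\le6\lambda r$ for the original inputs.

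By Markov's inequality, $\Xi>\delta r$ has probability less than $\delta/2$, while $\av(S',\sigma^*)\le(1+\delta)r$ has probability at least $\delta/2$. Fix an $S'$ with $\Xi\le\delta r$ and $\av(S',\sigma^*)\le(1+\delta)r$.

Let $\sigma$ be a $c$-approximate fair aggregate of $S'$. Then $\av(S',\sigma)\le c\,\av(S',\sigma^*)$. By the triangle inequality, $\U(\sigma,\sigma^*)\le(c+1)(1+\delta)r\le6r$. Hence
\[
\av(S,\sigma)-r\le(c-1)(1+\delta)r+\delta r\le(c-1+\eps)r .\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

For block-fair rank aggregation under the Ulam metric with a fixed number of groups, factor $5/4+\eps$ is achievable in quasi-polynomial time and factor $5/4-\eps$ is NP-hard. Two voters and two groups already attain the worst case.

The main open question is whether polynomial time also suffices for $5/4+\eps$. Our polynomial-time bound is $3/2+\eps$. Our reduction uses a block size that grows with the input, so the best factors for top-$k$ and strict fairness may be smaller. The case of an unbounded number of groups also remains open.

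\end{document}
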